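\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\irr}{\operatorname{irr}}
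\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\de}{\partial}
\newcommand{\fa}{\mathfrak{a}}

\title{Differential Embedding Problems with Prescribed Local Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a differential embedding problem over the function field of a complex curve has a proper solution whose germs at finitely many points, Stokes data included, are given in advance. With formal germs, this holds over every algebraically closed field of characteristic zero. More precisely, we give a necessary and sufficient condition for the existence of a proper solution with given germs at \emph{all} points outside a non-empty finite set. If the kernel is generated by tori, a single exceptional point always suffices. As an application, we write the absolute differential Galois group as the free product of a free proalgebraic group and the local differential Galois groups at any set of points whose complement has the cardinality of the field.
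\end{abstract}

\maketitle

%------------------------------------------------------------------
\section*{Introduction}
%------------------------------------------------------------------

The subject of this paper is the local behavior of solutions to differential embedding problems. Over the function field of a curve, we answer two questions:
\begin{itemize}
\item Can the germs of a proper solution be prescribed at finitely many points?
\item If so, at how many further points must the solution be left unrestricted?
\end{itemize}

Both questions are familiar from ordinary Galois theory. Over number fields, the first is the theme of the Grunwald--Wang theorem and of Neukirch's work on embedding problems (see \cite[Chapter~IX]{NSW}). For curves in characteristic $p$, embedding problems with restricted ramification or with local conditions were solved by Pop and Harbater in connection with Abhyankar's conjecture (\cite{Pop}, \cite{Har}).

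In differential Galois theory, Bachmayr, Harbater, Hartmann and Wibmer proved by patching that all embedding problems over the function field of a complex curve are properly solvable (\cite[Theorem~3.7]{BHHW}). For $k(x)$ with $k$ algebraically closed of characteristic zero, the same was shown in \cite{BHHP} when $k$ has infinite transcendence degree, and by Feng and Wibmer in general (\cite{FW}). Building on \cite{BHHW2}, Feng and Wibmer deduced Matzat's conjecture: the absolute differential Galois group of a one-variable function field over $k$ is free. There are also results that control the \emph{position} of the singularities. Ramis determined the groups that occur on a given complex affine curve (\cite{Ram}; see \cite[Chapter~11]{vdPS}). Recently, Bell and Wibmer solved regular singular embedding problems over $k(x)$ with singularities in a given set of $r+1$ points, for groups with $r$ generators (\cite{BW}). These theorems do not prescribe the singularities themselves.

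Let $F$ be the function field of a smooth projective curve $C$ of genus $g$ over $k$. We work in two settings. In the \emph{formal setting}, $F_p$ is the completion of $F$ at $p\in C$. In the \emph{convergent setting}, $k=\C$ and $F_p$ is the field of germs of meromorphic functions at $p$. An embedding problem consists of an epimorphism $G\to H$ of linear algebraic groups, with kernel $N$, and a Picard-Vessiot ring over $F$ with group $H$. A \emph{local lift} at $p$ is a differential $G$-torsor over $F_p$ lying over the $H$-torsor defined by this ring. Our first result is the following (see Corollaries~\ref{cor:bound} and~\ref{cor:grunwald}):

\begin{thmA}
In either setting, every differential embedding problem over $F$ has a proper solution that induces arbitrarily given local lifts at finitely many points. If $N$ is generated by tori, local lifts may be given at all points of $C$ but one, provided that almost all of them are trivial.
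\end{thmA}

This follows from an exact criterion (see Theorem~\ref{thm:main}). Let $T\subset C$ be finite and non-empty. Suppose that local lifts, almost all trivial, are given at the points $p\notin T$, and let $G_p\subseteq G$ be their differential Galois groups. A representation $S$ of $G/N^\circ$ has an irregularity $\irr_p(S)$ at each point, which is determined by the embedding problem. Put $P=C$ in the formal setting and $P=T$ in the convergent setting.

\begin{thmB}
A proper solution inducing the given local lifts exists if and only if
\begin{enumerate}
\item the finite group $G/G^\circ$ is generated by $2g-1+|T|$ elements together with one suitable conjugate of the image of each $G_p$, and
\item for each simple representation $S$ of $G/N^\circ$, the space of classes in $H^1(G,S)$ that vanish on every $G_p$ has dimension at most
\[
\dim S^G+(2g-2+|T|)\dim S+\sum_{p\notin T}\codim S^{G_p}+\sum_{p\in P}\irr_p(S).
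\]
\end{enumerate}
\end{thmB}

The situation considered by Ramis is the one in which $k=\C$, and $H$ and all the local lifts are trivial. We make no assertion about the solution at the points of $T$, where it may be irregular. Nor do we treat $T=\varnothing$, where there are further obstructions (Remark~\ref{rem:empty}).

Local conditions also give a refinement of Matzat's conjecture, which describes how the local groups sit inside the global one (see Theorem~\ref{thm:free}):

\begin{thmC}
Let $\Sigma\subset C$ be a set with $|C\smallsetminus\Sigma|=|k|$. In either setting, the absolute differential Galois group of $F$ is the free product of a free proalgebraic group of rank $|k|$ and of the absolute differential Galois groups of the fields $F_p$, $p\in\Sigma$, embedded as suitable decomposition groups. The condition on $\Sigma$ is also necessary.
\end{thmC}

The proofs use the differential torsors of \cite{BHHW}, but none of the solvability theorems quoted above. The main step is to enlarge the Galois group of a connection while changing its formal type at only one point. For this we add terms $f\xi$, where $\xi$ is semisimple and $f$ has a single pole of high order. The residue theorem bounds the heights of the submodules independently of $f$, and this forces the submodules to be stable under $\xi$. The construction is related to that of Mitschi and Singer for semisimple groups over $k(x)$ (\cite{MS}), and the bound is a form of the classical Fuchs relation. The reduction to special kinds of kernels goes back to Kovacic (\cite{Kov}). To pass from formal to convergent germs we use Birkhoff's gluing construction, as is done in the proof of Ramis's theorem.

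\medskip

Section~\ref{sec:local} defines embedding problems with local conditions. In Section~\ref{sec:onepoint} we show that they always have solutions, and proper ones if the kernel is generated by tori. Section~\ref{sec:proper} treats finite groups and vector kernels, and completes the proofs of Theorems~A and~B. Theorem~C is proved in Section~\ref{sec:free}. The appendix contains three lemmas on differential modules over Laurent series fields.

%------------------------------------------------------------------
\section{Local conditions}\label{sec:local}
%------------------------------------------------------------------

In this section we formulate local conditions in terms of absolute differential Galois groups and translate them into the language of torsors. Our general reference is \cite{vdPS}.

Throughout, $k$ is an algebraically closed field of characteristic zero, $C$ is a connected smooth projective curve of genus $g$ over $k$, and $F=k(C)$ carries a non-zero $k$-derivation $\de$. Points of $C$ are closed points. We write $v_p$ for the valuation at $p$ and $\hat F_p$ for the completion. The field $F_p$ is as in the introduction. Statements apply to both settings unless one is specified.

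Representations are finite-dimensional, and the cohomology of a proalgebraic group is rational cohomology. Thus $H^1$ classifies extensions of representations, and inflation along an epimorphism is injective on $H^1$.

\subsection{Decomposition groups and local data}

Let $\Pi$ and $\Pi_p$ be the absolute differential Galois groups of $F$ and $F_p$. Their representations are the differential modules over these fields. Extension of scalars gives a homomorphism $\iota_p\colon\Pi_p\to\Pi$, which is unique up to conjugation and which we fix.

For a homomorphism $\alpha$ from $\Pi$ to a linear algebraic group, put $\alpha_p=\alpha\circ\iota_p$. We call $\alpha$ \emph{non-singular} at $p$ if $\alpha_p$ is trivial. This means that the module attached to a faithful representation has a basis in which the connection has no pole at $p$. So the notion is the same in both settings, and $\alpha$ has only finitely many singular points.

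Let
\[
1\to N\to G\xrightarrow{\ \phi\ }H\to1
\]
be an exact sequence of linear algebraic groups over $k$, and let $\alpha\colon\Pi\to H$ be a homomorphism. A \emph{lift} of $\alpha$ is a homomorphism $\beta\colon\Pi\to G$ with $\phi\beta=\alpha$. If $\alpha$ is surjective, then $(\phi,\alpha)$ is a \emph{differential embedding problem}. By the Galois correspondence this agrees with the definition by Picard-Vessiot rings in \cite[Section~2.3]{BHHW}, and the proper solutions considered there correspond to the surjective lifts.

\begin{Def}
Let $T\subset C$ be a non-empty finite set. A \emph{local datum outside $T$} for $(\phi,\alpha)$ is a family $\lambda$ of homomorphisms $\lambda_p\colon\Pi_p\to G$ with $\phi\lambda_p=\alpha_p$, for $p\notin T$, of which all but finitely many are trivial. A \emph{solution} of $(\phi,\alpha,\lambda)$ is a lift $\beta$ such that $\beta_p$ is conjugate to $\lambda_p$ under $N(k)$ for every $p\notin T$. It is \emph{proper} if it is surjective. We write $G_p=\lambda_p(\Pi_p)$.
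\end{Def}

\begin{rem}\label{rem:tower}
(a) The choice of $\iota_p$ is immaterial. If we conjugate $\iota_p$ by $\sigma\in\Pi(k)$ and $\lambda_p$ by a preimage of $\alpha(\sigma)$, the set of solutions does not change.

(b) Solutions can be built in stages. Let $N'\subseteq N$ be a closed normal subgroup of $G$, and let $\beta'$ be a solution for $G/N'\to H$ and the induced local datum. After conjugating each $\lambda_p$ by an element of $N(k)$, we obtain a local datum for $(G\to G/N',\beta')$. Every solution of this new problem solves $(\phi,\alpha,\lambda)$.
\end{rem}

\subsection{Lifts of differential torsors}\label{subsec:torsors}

Let $K$ be $F$ or $F_p$. Following \cite{BHHW}, a \emph{differential $G$-torsor} over $K$ is a $G_K$-torsor $X$ together with a $G(k)$-invariant extension of $\de$ to $K[X]$. Twisting by $X$ turns a representation $\rho$ of $G$ into a differential module $E_\rho$. By Tannaka duality, differential $G$-torsors correspond in this way to homomorphisms from the absolute differential Galois group of $K$ to $G$, and isomorphisms correspond to conjugating elements of $G(k)$.

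Let $Y$ be the differential $H$-torsor of $\alpha$. Then the $N(k)$-conjugacy classes of lifts of $\alpha$ correspond to the isomorphism classes of differential $G$-torsors \emph{over $Y$}, that is, of differential $G$-torsors equipped with an equivariant differential morphism to $Y$. The same holds for the lifts of $\alpha_p$, which are therefore the local lifts of the introduction.

Now let $X$ be a $G_F$-torsor over $Y$, without a derivation. Its group of automorphisms over $Y$ is the twist $A$ of $N$ by $X$. Put $\fa=\Lie A$. By \cite[Proposition~1.8(b)]{BHHW}, $X$ admits a differential structure $\de_0$ for which $X\to Y$ is differential. Two such structures differ by an invariant vector field tangent to the fibers of $X\to Y$. So they form an affine space under $\fa$.

We write these structures as $\de_0+a$ with $a\in\fa$, choosing the sign so that the derivation on $E_\rho$ changes from $\nabla$ to $\nabla+d\rho(a)$. The space $\fa$ is itself the module attached to the representation $\Lie N$ of $G$. If $\rho$ is faithful, two structures are isomorphic over $Y$ exactly when the derivations on $E_\rho$ are conjugate under $A(F)$. All of this also holds over $F_p$.

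\subsection{Slopes}\label{subsec:slopes}

Let $t$ be a uniformizer at $p$. The formal classification of differential modules gives a homomorphism $\TT_p\to\Pi_p$ from the \emph{exponential torus}, whose character group is $\bigcup_n t^{-1/n}k[t^{-1/n}]$ (\cite[Chapters~3 and~10]{vdPS}). The \emph{slopes} of a module at $p$ are the pole orders of the weights of $\TT_p$ on it. Their sum, with multiplicities, is the \emph{irregularity} $\irr_p$.

For $s\ge0$ let $\TT_p^{s}$ be the common kernel of the characters of pole order at most $s$. It is connected, because its character group is torsion-free. It acts trivially on a module if and only if all slopes are at most $s$. We will also use the following fact (\cite[\S11]{Katz70}). If over a finite extension of $\hat F_p$ a module is given by an operator
\[
t\frac{d}{dt}+t^{-r}\bigl(B_0+\text{terms of positive valuation}\bigr),
\]
where $r>0$ and $B_0$ is a non-nilpotent constant matrix, then its largest slope is $r$.

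Let $S$ be a representation of $G/N^\circ$. A lift $\beta$ of $\alpha$ makes $S$ into a differential module; lifts always exist, as recalled in the proof of Proposition~\ref{prop:weak}. Since $\TT_p$ is connected and $G/N^\circ\to H$ has finite kernel, all lifts induce the same map $\TT_p\to G/N^\circ$. So $\irr_p(S)$ depends only on $\alpha$ and $S$.

%------------------------------------------------------------------
\section{Solutions with one unrestricted point}\label{sec:onepoint}
%------------------------------------------------------------------

This section contains the results that hold for every non-empty $T$, and in particular for a single point. Here $\alpha$ need not be surjective. We treat the formal setting first and then deduce the convergent case from it.

\subsection{Existence of solutions}

We use Riemann's existence theorem in the following form (\cite[XIII, Corollaire~2.12]{SGA1}). If $\Sigma$ is a finite set disjoint from $T$, then $\pi_1(C\smallsetminus(\Sigma\cup T))$ is a free profinite group on a basis
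\begin{equation}\label{eq:basis}
x_1,\dots,x_{2g-1+|T|},\qquad y_p\quad(p\in\Sigma),
\end{equation}
where $y_p$ generates an inertia group at $p$. This inertia group is a copy of the absolute Galois group $\hat\Z$ of $F_p$.

\begin{prop}\label{prop:weak}
In the formal setting, $(\phi,\alpha,\lambda)$ has a solution for every local datum $\lambda$ outside $T$.
\end{prop}

\begin{proof}
Let $X_p$ be the differential torsor over $Y_{F_p}$ defined by $\lambda_p$.

\textit{First step: the underlying torsor.} The fields $F$ and $F_p$ have dimension one. Over such a field, an epimorphism of linear algebraic groups induces a surjection on Galois $H^1$, and passing to the component group induces a bijection (\cite[III.2.4, Corollaries~2 and~3]{Serre}). So there is a $G_F$-torsor $X_0$ over $Y$. We give it a compatible differential structure; in particular, $\alpha$ has a lift. Let $A_0$ be the twist of $N$ by $X_0$. For $K=F$ or $F_p$, the $G_K$-torsors over $Y_K$ are classified by
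\[
H^1(K,A_0)=H^1(K,A_0/A_0^\circ).
\]

Choose a finite set $\Sigma\subset C\smallsetminus T$ such that $X_0$ is non-singular and $\lambda_p$ is trivial outside $\Sigma\cup T$. Then the Galois action on $A_0/A_0^\circ$ factors through $\pi_1(C\smallsetminus(\Sigma\cup T))$. A cocycle of this free group can take arbitrary values on the basis \eqref{eq:basis}. Hence there is one that restricts to the class of $X_p$ for each $p\in\Sigma$. At the other points outside $T$ it restricts to the class of $X_0$, which is again that of $X_p$. We obtain a $G_F$-torsor $X$ over $Y$ with $X_{F_p}\cong X_p$ over $Y_{F_p}$ for all $p\notin T$, derivations being ignored.

\textit{Second step: the derivation.} Take $A$, $\fa$ and $\de_0$ for $X$ as in Section~\ref{subsec:torsors}. Then $X_p\cong(X_{F_p},\de_0+a_p)$ for some $a_p\in\fa\otimes_FF_p$. For almost all $p$ both $X_p$ and $(X_{F_p},\de_0)$ are trivial, and we take $a_p=0$.

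Fix a faithful $\rho$ and a basis of $E_\rho$, so that $\fa$ consists of matrices. By Lemma~\ref{lem:open} there are integers $m_p$, almost all zero, such that
\[
(X_{F_p},\de_0+a)\cong X_p\ \text{ over }Y_{F_p}\qquad\text{whenever }v_p(a-a_p)\ge m_p .
\]
Since $T\ne\varnothing$, the strong approximation theorem provides an $a\in\fa$ that satisfies these inequalities for all $p\notin T$. Then $(X,\de_0+a)$ defines a solution.
\end{proof}

\subsection{Perturbation by a pole of high order}

The next lemma is the main tool for making solutions proper.

\begin{lem}\label{lem:key}
Let $(M,\nabla)$ be a differential module over $F$, and let $\theta$ be a semisimple $F$-linear endomorphism of $M$. Let $q\in C$, and let $I$ be a non-zero ideal of $\mathcal O(C\smallsetminus\{q\})$. Then there are $f\in I$, with poles of arbitrarily high order at $q$, such that every subspace of $M$ stable under $\nabla+f\theta$ is stable under both $\theta$ and $\nabla$.
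\end{lem}

\begin{proof}
It suffices to obtain stability under $\theta$. Let $\theta$ act on the exterior algebra of $M$ as a derivation. This action is semisimple, and a subspace of dimension $d$ is stable under $\theta$ if its $d$-th exterior power is. After replacing $M$ by its exterior algebra, we therefore need only consider lines. Fix a basis $M=F^n$, and let $\omega$ be the differential form with $du=\de(u)\,\omega$ for all $u\in F$.

Suppose that $0\ne w\in F^n$ and $(\nabla+f\theta)w=\mu w$ with $\mu\in F$. As in the appendix, $v_p(w)$ is the least valuation of a coordinate, and
\[
e_p=\Res_p(\mu\omega)-v_p(w)
\]
is an exponent of $\nabla+f\theta$ over $\hat F_p$. By the residue theorem, the height of $w$ is
\begin{equation}\label{eq:fuchs}
\operatorname{ht}(w):=-\sum_{p\in C}v_p(w)=\sum_{p\in C}e_p .
\end{equation}

Shrink $I$ so that Lemma~\ref{lem:open}, for the group $\GL_n$, applies to $a=f\theta$ at every $p\ne q$ and for every $f\in I$. This is possible because at almost all points the lemma requires only $v_p(f\theta)\ge0$. At each $p\neq q$, the operator $\nabla+f\theta$ then has the same exponents as $\nabla$. By Lemma~\ref{lem:exp}, the sum $\sum_{p\ne q}e_p$ lies in a finite set that is independent of $f$ and $w$.

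By Lemma~\ref{lem:split}, the same is true of $e_q$, provided that $f$ lies in a certain $k$-subspace $I'\subseteq I$ of finite codimension and that $v_q(f)$ is sufficiently negative. Since $I'$ has infinite dimension, it contains elements of arbitrarily high pole order. For these $f$, equation \eqref{eq:fuchs} bounds $\operatorname{ht}(w)$ independently of $f$ and $w$.

Scale $w$ so that one coordinate is $1$. Then every coordinate is a function of degree at most $\operatorname{ht}(w)$ on $C$. So the coordinates of $w\wedge\nabla w$ and of $w\wedge\theta w$ have bounded degree as well. But
\[
w\wedge\nabla w=-f\cdot(w\wedge\theta w).
\]
If $w\wedge\theta w\ne0$, this bounds the degree of $f$. So once the pole order of $f\in I'$ is large enough, every line stable under $\nabla+f\theta$ is stable under $\theta$.
\end{proof}

\subsection{Kernels generated by tori}

Write $L(N)$ for the subgroup of $N$ generated by all its tori. It is closed, connected and normal in $G$, and $N^\circ/L(N)$ is unipotent.

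\begin{prop}\label{prop:tori}
In the formal setting, suppose that $N=L(N)$. Then for every local datum $\lambda$ outside $T$, the problem $(\phi,\alpha,\lambda)$ has a solution whose image contains $N$.
\end{prop}

\begin{proof}
Replacing $H$ by the image of $\alpha$ and $G$ by its preimage, we may assume that $\alpha$ is surjective. Let $(X,\de_0)$ be a solution given by Proposition~\ref{prop:weak}, with $A$ and $\fa$ as before. Fix $q\in T$, and choose $s\geq 0$ such that $\alpha$ is trivial on $\TT_q^s$.

The connected group $A$ has a maximal torus defined over $F$, and $A(F)$ is dense in $A$. So the $A(F)$-conjugates of the Lie algebra of that torus span an ideal of $\fa$ which, over $\bar F$, contains the Lie algebra of every torus. Since $N=L(N)$, this ideal is $\fa$. Hence $\fa$ is spanned by elements $\xi_1,\dots,\xi_r$, each lying in the Lie algebra of a torus of $A$.

By Lemma~\ref{lem:open}, there is a non-zero ideal $I\subseteq\mathcal O(C\smallsetminus\{q\})$ with the following property. For all $f_1,\dots,f_r\in I$, the structures
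\[
\de_i=\de_0+f_1\xi_1+\dots+f_i\xi_i
\]
are isomorphic to $\de_0$ over $Y_{F_p}$ at every $p\ne q$. All of them are therefore solutions.

\textit{First step: choice of the $f_i$.} We choose $f_1,\dots,f_r$ successively so that:
\begin{itemize}
\item[(i)] every differential submodule of $\fa$ for $\de_i$ is stable under $\ad\xi_i$ and is a differential submodule for $\de_{i-1}$;
\item[(ii)] for every representation $\rho$ of $G$ with $d\rho(\xi_i)\ne0$, the module $E_\rho$ for $\de_i$ has a slope greater than $s$ at $q$.
\end{itemize}
Lemma~\ref{lem:key} gives elements $f_i\in I$ of arbitrarily high pole order that satisfy (i). So it suffices to show that (ii) holds whenever the pole order is high enough.

Fix a maximal torus of $N$, with Lie algebra $\mathfrak t$. By the conjugacy of maximal tori, $X$ has a trivialization over a finite extension $K'$ of $F_q$ in which $\xi_i\in\mathfrak t\otimes_kK'$. In this trivialization, $\de_{i-1}$ induces the operator $\de+d\rho(b)$ on $E_\rho$, for an element $b\in\Lie G\otimes_kK'$ that does not depend on $\rho$.

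Use a basis of weight vectors of $\rho$. Then $d\rho(\xi_i)$ is diagonal. The entries of $d\rho(\xi_i)$ and $d\rho(b)$ lie in the finite-dimensional $k$-subspace of $K'$ spanned by the coordinates of $\xi_i$ and $b$. So the valuations of the non-zero entries are bounded above and below, independently of $\rho$. If $f_i$ has a pole of high order and $d\rho(\xi_i)\ne0$, then $d\rho(b)+f_i\,d\rho(\xi_i)$ has a pole of high order, uniformly in $\rho$, with a non-zero diagonal leading coefficient. By Section~\ref{subsec:slopes}, this gives (ii).

\textit{Second step: the image.} Let $\beta$ be the solution defined by $\de_r$. Put $J=\beta(\Pi)$ and $N'=(J\cap N)^\circ$. The subspace $\Lie N'\subseteq\Lie N$ is $J$-stable, so it corresponds to a differential submodule of $\fa$ for $\de_r$. Applying (i) for $i=r,\dots,1$ shows that this submodule is stable under every $\ad\xi_i$, and hence is an ideal. Thus $\Lie N'$ is an ideal of $\Lie N$, and $N'$ is normal in the connected group $N$. It is also normalized by $J$, and $JN=G$. So there is a representation $\rho$ of $G$ with kernel $N'$.

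Suppose that $N'\ne N$. Then $d\rho(\xi_i)\ne0$ for some $i$, and we take the largest such $i$. The structures $\de_r$ and $\de_i$ induce the same derivation on $E_\rho$. By (ii), $\rho\beta$ is non-trivial on $\TT_q^s$. On the other hand, the image of $\TT_q^s$ under $\beta$ is connected, and it lies in $J\cap N$ by the choice of $s$. So it lies in $N'=\ker\rho$, a contradiction. Hence $N\subseteq J$.
\end{proof}

\subsection{The convergent setting}

In this subsection $k=\C$, and $F_p$ is the field of meromorphic germs. Analytic continuation around $p$ defines an element $\gamma_p\in\Pi_p(\C)$. We recall two classical facts.

The first is Birkhoff's gluing construction (\cite{Bir}; see also \cite[Chapters~11 and~12]{vdPS}). Let $D\subset C$ be finite. A differential module over $F$ that is non-singular outside $D$ gives a local system on $C\smallsetminus D$, a module over $F_p$ for each $p\in D$, and identifications of their solutions on small punctured discs. This is an equivalence of tensor categories. Indeed, from such data one glues a holomorphic vector bundle on $C$ with a meromorphic connection, which is algebraic by GAGA; and compatible morphisms glue to meromorphic, hence rational, ones.

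Let $\Pi^D$ be the corresponding quotient of $\Pi$, and choose standard loops and paths on $C\smallsetminus D$. After conjugating the $\iota_p$, as Remark~\ref{rem:tower}(a) permits, the equivalence says that homomorphisms $\Pi^D\to G$ correspond bijectively to families of elements $a_i,b_i\in G(\C)$ and homomorphisms $\nu_p\colon\Pi_p\to G$ such that
\begin{equation}\label{eq:glue}
\prod_{i=1}^g[a_i,b_i]\prod_{p\in D}\nu_p(\gamma_p)=1 .
\end{equation}
The bijection is functorial in $G$, and $\nu_p$ is the restriction to $\Pi_p$. The image of the homomorphism is the closed subgroup generated by the $a_i$, the $b_i$ and the images of the $\nu_p$.

The second fact is that regular singular modules over $F_p$ are equivalent, by monodromy, to representations of $\Z$, and by completion to regular singular modules over $\hat F_p$. Moreover, being regular singular can be tested over $\hat F_p$ (\cite[Chapters~3 and~5]{vdPS}). So for each $u\in G(\C)$ there is a unique regular singular homomorphism $\Pi_p\to G$ sending $\gamma_p$ to $u$. Its image is the closure of the group generated by $u$. It is the only homomorphism $\Pi_p\to G$ with its restriction to the formal local group.

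\begin{lem}\label{lem:monodromy}
Let $\mu\colon\Pi_q\to H$ be a homomorphism, and let $u\in G(\C)$ be a preimage of $\mu(\gamma_q)$. Then $\mu$ has a lift $\nu\colon\Pi_q\to G$ with $\nu(\gamma_q)=u$. If $N=L(N)$, then $\nu$ can be chosen so that its image contains $N$.
\end{lem}

\begin{proof}
The assertion is local, so we may take $C=\PP^1$ and $q=\infty$. Let $D=\{0,\infty\}$, and let $\nu_0\colon\Pi_0\to G$ be regular singular with $\nu_0(\gamma_0)=u^{-1}$. By \eqref{eq:glue}, the pair $(\phi\nu_0,\mu)$ defines a homomorphism $\alpha\colon\Pi^D\to H$.

Consider the formal local datum outside $\{\infty\}$ that is induced by $\nu_0$ at $0$ and is trivial elsewhere. By Proposition~\ref{prop:weak} it has a solution $\beta$. If $N=L(N)$, Proposition~\ref{prop:tori} lets us assume that the image of $\beta$ contains $N$.

The map $\beta$ factors through $\Pi^D$. After conjugating it by an element of $N(\C)$, it agrees with $\nu_0$ on the formal local group at $0$. Hence $\beta_0=\nu_0$. By \eqref{eq:glue}, the lift $\nu=\beta_\infty$ of $\mu$ satisfies $\nu(\gamma_\infty)=u$. The image of $\nu$ therefore contains that of $\nu_0$, and so it equals the image of $\beta$.
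\end{proof}

\begin{thm}\label{thm:onepoint}
In either setting, $(\phi,\alpha,\lambda)$ has a solution for every local datum $\lambda$ outside a non-empty finite set $T$. If $N$ is generated by tori, it has a solution whose image contains $N$.
\end{thm}

\begin{proof}
Only the convergent case remains. Choose a finite set $D\supseteq T$ outside which $\lambda_p$ is trivial, and fix $q\in T$. Then $\alpha$ factors through $\Pi^D$, so it is given by a family as in \eqref{eq:glue}. We lift this family to $G$.

Lift the elements $a_i,b_i$ arbitrarily. Take $\nu_p=\lambda_p$ for $p\in D\smallsetminus T$. For $p\in T\smallsetminus\{q\}$, take any lift $\nu_p$ of $\alpha_p$; one exists by Lemma~\ref{lem:monodromy}. Relation \eqref{eq:glue} now prescribes a value $u$ for $\nu_q(\gamma_q)$, and $\phi(u)=\alpha_q(\gamma_q)$. Lemma~\ref{lem:monodromy} provides $\nu_q$, with image containing $N$ if $N=L(N)$. The resulting homomorphism $\Pi^D\to G$ is the required solution.
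\end{proof}

%------------------------------------------------------------------
\section{Proper solutions over function fields}\label{sec:proper}
%------------------------------------------------------------------

We now determine when a proper solution exists. The obstructions come from finite groups and from vector groups, which we consider in turn. In this section $\alpha$ is surjective and $\lambda$ is a local datum outside $T$. As in the introduction, $P=C$ in the formal setting and $P=T$ in the convergent setting.

\subsection{Finite groups}

The following proof adapts the counting argument for Gasch\"utz's lemma (\cite{Gas}) to conjugacy classes.

\begin{lem}\label{lem:finite}
Suppose that $G$ is finite. Then $(\phi,\alpha,\lambda)$ has a proper solution if and only if $G$ is generated by $2g-1+|T|$ elements together with one suitable conjugate of each $G_p$.
\end{lem}

\begin{proof}
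Let $\Sigma$ be the set of $p\notin T$ with $G_p\ne1$. Then $\alpha$ and all solutions factor through the free group with basis \eqref{eq:basis}. This shows that the condition is necessary.

For the converse, let $\mathcal C_p$ be the conjugacy class in $G$ that $\lambda_p$ assigns to $y_p$. It contains a generator of $G_p$. Call a \emph{box} a product of $2g-1+|T|$ cosets of $N$ and of one $N$-conjugacy class inside each $\mathcal C_p$, such that the images of these factors generate $H$. By Remark~\ref{rem:tower}(a), evaluation on the basis \eqref{eq:basis} identifies the solutions with the tuples in one particular box. The hypothesis says that some box contains a tuple generating $G$. So it suffices to show that the number of such tuples is the same in all boxes.

Let $J\subseteq G$ be a subgroup with $JN=G$. It meets each coset of $N$ in $|J\cap N|$ elements. Conjugation by $J$ permutes the $N$-conjugacy classes in $\mathcal C_p$ transitively, so $J$ meets all of them in equally many elements. Hence the number of tuples in a box with entries in $J$ does not depend on the box. Each of these tuples generates a subgroup $J'\subseteq J$ with $J'N=G$. By induction on $|J|$, the number of tuples that generate $J$ does not depend on the box either. Now take $J=G$.
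\end{proof}

\subsection{Vector kernels}

For a representation $S$ of $\Pi$, put
\[
\Sel(S)=\ker\Bigl(H^1(\Pi,S)\to\prod_{p\notin T}H^1(\Pi_p,S)\Bigr).
\]

\begin{lem}\label{lem:selmer}
For every representation $S$ of $\Pi$,
\[
\dim\Sel(S)=\dim S^\Pi+(2g-2+|T|)\dim S+\sum_{p\notin T}\codim S^{\Pi_p}+\sum_{p\in P}\irr_p(S).
\]
\end{lem}

\begin{proof}
Let $M$ be the differential module corresponding to $S$. Then $H^1(\Pi,S)$ and $H^1(\Pi_p,S)$ are the cokernels of the connection on $M$ and on $M\otimes_FF_p$. Let $\Sigma$ be the set of singular points outside $T$. The module $M$ extends to a vector bundle with connection $\mathcal M$ on the affine curve $C'=C\smallsetminus(\Sigma\cup T)$.

The class of an $M$-valued form vanishes at $p\in C'$ if and only if its residue at $p$ is zero. In that case its pole at $p$ can be removed by subtracting an exact form with no other pole on $C'$. Also, a section of $M$ whose derivative is regular on $C'$ is itself regular there. So the classes that vanish at all points of $C'$ form the space $H^1_{\mathrm{dR}}(C',\mathcal M)$. By Deligne's index formula (\cite[II.6.21]{Del}, \cite[Theorem~2.9.9]{Katz90}),
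\[
\dim H^1_{\mathrm{dR}}(C',\mathcal M)=\dim S^\Pi+(2g-2+|\Sigma|+|T|)\dim S+\sum_{p\in C}\irr_p(S).
\]

Apply Theorem~\ref{thm:onepoint} to $S\rtimes\GL(S)\to\GL(S)$. Lifts for this map are cocycles, and conjugation by $S$ changes them by coboundaries. So the restriction map
\[
H^1_{\mathrm{dR}}(C',\mathcal M)\to\bigoplus_{p\in\Sigma}H^1(\Pi_p,S)
\]
is surjective. Its kernel is $\Sel(S)$. By Malgrange's index theorems (\cite{Mal}), $H^1(\Pi_p,S)$ has dimension $\dim S^{\Pi_p}$ in the formal setting and $\dim S^{\Pi_p}+\irr_p(S)$ in the convergent setting. Subtracting gives the formula.
\end{proof}

For a representation $S$ of $G/N^\circ$, define
\begin{align*}
H^1_\lambda(G,S)&=\ker\Bigl(H^1(G,S)\to\prod_{p\notin T}H^1(G_p,S)\Bigr),\\
d(S)&=\dim S^G+(2g-2+|T|)\dim S+\sum_{p\notin T}\codim S^{G_p}+\sum_{p\in P}\irr_p(S).
\end{align*}
Neither changes when the $G_p$ are replaced by conjugates. A solution $\beta$ induces a linear map $\beta^*\colon H^1_\lambda(G,S)\to\Sel(S)$. If $\beta$ maps onto $G/N^\circ$, then $\dim\Sel(S)=d(S)$ by Lemma~\ref{lem:selmer}.

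\begin{prop}\label{prop:vector}
Suppose that $N$ is a vector group and is semisimple as a representation of $H$. If $\dim H^1_\lambda(G,S)\le d(S)$ for every simple constituent $S$ of $N$, then $(\phi,\alpha,\lambda)$ has a proper solution.
\end{prop}

\begin{proof}
Let $\beta$ be a solution given by Theorem~\ref{thm:onepoint}, and let $\Pi$ act on $N$ through $\alpha$. If $z\colon\Pi\to N$ is a cocycle with class in $\Sel(N)$, then $z\beta$ is again a solution. For a simple constituent $S$ and $c\in H^1(G,S)$, the restriction $c|_N$ lies in $\Hom_H(N,S)$. The cocycle identity gives
\[
(z\beta)^*c=\beta^*c+(c|_N)_*[z].
\]
Since $N$ is semisimple, the natural map
\[
\Sel(N)\to\bigoplus_S\Hom_k\bigl(\Hom_H(N,S),\Sel(S)\bigr)
\]
is an isomorphism. Let $W_S\subseteq H^1_\lambda(G,S)$ be the subspace on which $c|_N=0$. By varying $z$, we can thus replace $\beta^*\colon H^1_\lambda(G,S)\to\Sel(S)$ by any linear map with the same restriction to $W_S$, and we can do so independently for the different $S$.

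The classes in $W_S$ are inflated from $H$, and $\alpha$ is surjective. So $\beta^*$ is injective on $W_S$. By the assumed inequalities, we may therefore choose the solution $\beta$ so that $\beta^*$ is injective on $H^1_\lambda(G,S)$ for all constituents $S$.

Suppose that $J=\beta(\Pi)$ is not $G$. Then $J\cap N$ is a proper subrepresentation of $N$. Choose a maximal proper subrepresentation $N'$ containing it, and put $S=N/N'$. Then $G/N'=S\rtimes(JN'/N')$. Projection to $S$ is a cocycle $c$ on $G$ that vanishes on $J$. Its class is non-zero, because $c|_N\ne0$. Since $J$ contains a conjugate of each $G_p$, this class lies in $H^1_\lambda(G,S)$. But $\beta^*c=0$, a contradiction.
\end{proof}

\subsection{The criterion}

Let $U=N^\circ/L(N)$. The vector group $U/[U,U]$ is a representation of $G/N^\circ$. Let $V$ be its largest semisimple quotient.

\begin{thm}\label{thm:main}
Let $(\phi,\alpha)$ be a differential embedding problem over $F$, and let $\lambda$ be a formal or convergent local datum outside a non-empty finite set $T$. Then $(\phi,\alpha,\lambda)$ has a proper solution if and only if the following conditions hold.
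\begin{enumerate}
\item The group $G/G^\circ$ is generated by $2g-1+|T|$ elements together with one suitable conjugate of the image of each $G_p$.
\item For every simple representation $S$ of $G/N^\circ$, we have $\dim H^1_\lambda(G,S)\le d(S)$.
\end{enumerate}
It suffices to check {\rm(b)} for the finitely many simple constituents of $V$.
\end{thm}

\begin{proof}
A proper solution $\beta$ induces one for $G/G^\circ\to H/H^\circ$, so (a) holds by Lemma~\ref{lem:finite}. It also makes each $\beta^*$ injective, which gives (b).

Conversely, assume (a), and assume (b) for the constituents of $V$. Write $V=N^\circ/N_1$. Using Remark~\ref{rem:tower}(b), we construct proper solutions for the quotients of $G$ by the terms of the chain
\[
N\supseteq N\cap G^\circ\supseteq N^\circ\supseteq N_1\supseteq L(N)\supseteq1 .
\]

\textit{First step: $G/N^\circ$.} By Lemma~\ref{lem:finite} there is a proper solution $\bar\beta$ for $G/G^\circ\to H/H^\circ$. The kernel of this last map is the image of $N$, and
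\[
G/(N\cap G^\circ)=H\times_{H/H^\circ}G/G^\circ .
\]
So $(\alpha,\bar\beta)$ is a solution with values in $G/(N\cap G^\circ)$. By Theorem~\ref{thm:onepoint} it lifts to a solution with values in $G/N^\circ$. The image of the latter maps onto $H$, so it has the same dimension as $G/N^\circ$ and contains the identity component. It also maps onto $G/G^\circ$. Hence this solution is proper.

\textit{Second step: $G/N_1$.} The kernel of $G/N_1\to G/N^\circ$ is $V$. For each constituent $S$ of $V$, inflation embeds $H^1_\lambda(G/N_1,S)$ in $H^1_\lambda(G,S)$, and $d(S)$ is the same as for the original problem. So Proposition~\ref{prop:vector} gives a proper solution with values in $G/N_1$.

\textit{Third step: $G/L(N)$.} Lift this to any solution with values in $G/L(N)$, by Theorem~\ref{thm:onepoint}, and let $J$ be its image. Then $JU=G/L(N)$, and $J\cap U$ maps onto $V$. The image of $J\cap U$ in $U/[U,U]$ is thus a subrepresentation that lies in no maximal proper subrepresentation. So it is all of $U/[U,U]$. As $U$ is nilpotent, it follows that $J\cap U=U$, and the solution is proper.

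\textit{Last step: $G$.} The kernel of $G\to G/L(N)$ is generated by tori. So Theorem~\ref{thm:onepoint} gives a proper solution with values in $G$.
\end{proof}

\begin{cor}\label{cor:bound}
Suppose that $N=L(N)$, or that $G/L(N)$ has a dense subgroup generated by $2g-1+|T|$ elements. Then $(\phi,\alpha,\lambda)$ has a proper solution for every local datum $\lambda$ outside $T$.
\end{cor}

\begin{proof}
The first case is contained in Theorem~\ref{thm:onepoint}. In the second case, that theorem allows us to replace $G$ by $G/L(N)$. Condition (a) is clear. A cocycle is determined by its values on generators of a dense subgroup, and the coboundaries form a space of dimension $\dim S-\dim S^G$. Hence
\[
\dim H^1(G,S)\le(2g-2+|T|)\dim S+\dim S^G\le d(S).\qedhere
\]
\end{proof}

The number $2g-1+|T|$ cannot be increased. Indeed, for $G=\Ga^r$, $H=1$ and trivial $\lambda$, condition (b) reads $r\le2g-1+|T|$.

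\begin{cor}\label{cor:grunwald}
Let $(\phi,\alpha)$ be a differential embedding problem over $F$, and let $\Sigma\subset C$ be a set with infinite complement, for example a finite set. For $p\in\Sigma$ let $\lambda_p$ be a lift of $\alpha_p$, with almost all $\lambda_p$ trivial. Then $\alpha$ has a surjective lift $\beta$ such that $\beta_p$ is $N(k)$-conjugate to $\lambda_p$ for all $p\in\Sigma$.
\end{cor}

\begin{proof}
The group $G$ has a finitely generated dense subgroup (\cite[Lemma~5.13]{vdPS}). Choose a sufficiently large finite set $T\subset C\smallsetminus\Sigma$ that contains the singular points of $\alpha$ outside $\Sigma$. Let $\lambda_p$ be trivial outside $\Sigma\cup T$, and apply Corollary~\ref{cor:bound}.
\end{proof}

\begin{ex}
The two settings can give different answers. Let $F=\C(x)$ and $T=\{\infty\}$. Let $G=\Ga\rtimes\Gm$ be the affine group of the line, let $H=\Gm$, and let $\alpha$ be given by $e^{1/x}$. Take for $\lambda_p$ the composite of $\alpha_p$ with the inclusion $\Gm\subset G$. Then $G_0=\Gm$, and the other $G_p$ are trivial.

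Condition (a) holds, and the only representation to be checked in (b) is $S=N$. For it, $\dim H^1_\lambda(G,S)=1$, $\irr_0(S)=1$ and $\irr_\infty(S)=0$. In the convergent setting $d(S)=0$, so there is no proper solution. In the formal setting $d(S)=1$, so there is one. It is given by Euler's equation $x^2y'+y=x$, which has a divergent power series solution at $0$.
\end{ex}

\begin{rem}\label{rem:empty}
Theorem~\ref{thm:onepoint} fails for $T=\varnothing$. For $G=\Ga$ and $H=1$, prescribe the equation $dy=dt/t$ at one point and the trivial equation at all others. By the residue theorem there is no solution, proper or not.
\end{rem}

%------------------------------------------------------------------
\section{Decomposition groups as free factors}\label{sec:free}
%------------------------------------------------------------------

We now apply Corollary~\ref{cor:grunwald} to the structure of $\Pi$. The proof is a back-and-forth argument of the kind used to characterize free profinite and free proalgebraic groups (cf.\ \cite{Wib}), in which we also keep track of the local groups.

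Let $\kappa=|k|$, let $B$ be a set of cardinality $\kappa$, and let $\Sigma\subseteq C$. Consider families consisting of elements $u_b\in G(k)$ for $b\in B$ and homomorphisms $\Pi_p\to G$ for $p\in\Sigma$, with almost all members trivial. Let $\Phi_\Sigma$ be the proalgebraic group whose homomorphisms to any linear algebraic group $G$ are these families. It is the inverse limit of the groups $G$, taken over all families that generate a dense subgroup of $G$.

The group $\Phi_\varnothing$ is the free proalgebraic group on $B$ in the sense of \cite{Wib}. We call $\Phi_\Sigma$ the \emph{free product} of $\Phi_\varnothing$ and the groups $\Pi_p$, $p\in\Sigma$. As for $\Pi$, a subscript $p$ on a homomorphism denotes its restriction to $\Pi_p$.

\begin{thm}\label{thm:free}
In either setting, the following are equivalent.
\begin{enumerate}
\item There is an isomorphism $\Phi_\Sigma\to\Pi$ whose restriction to $\Pi_p$ is conjugate to $\iota_p$ for every $p\in\Sigma$.
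\item The set $C\smallsetminus\Sigma$ has cardinality $\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). Then the homomorphisms $\Pi\to\Ga$ that are non-singular on $\Sigma$ form a vector space of dimension $\kappa$. This is the space of rational differential forms without residues on $\Sigma$, modulo exact forms. Its dimension is at most $2g+|C\smallsetminus\Sigma|$, so (b) holds.

Now assume (b), and write $\Phi=\Phi_\Sigma$. Over each of the fields $F$ and $F_p$ there are at most $\kappa$ isomorphism classes of differential modules. For $\hat F_p$ this follows from Lemma~\ref{lem:open}, and the other fields have cardinality $\kappa$. So $\Pi$ and $\Phi$ each have at most $\kappa$ algebraic quotients.

A \emph{match} consists of a linear algebraic group $H$, epimorphisms $\alpha\colon\Pi\to H$ and $\alpha'\colon\Phi\to H$, and elements $c_p\in H(k)$ such that $\alpha'_p=c_p\alpha_pc_p^{-1}$ for all $p\in\Sigma$. One match \emph{dominates} another if there is a homomorphism between their groups that carries all the data of the first to those of the second.

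\smallskip
\textit{Claim.} Let $(H_i,\alpha_i,\alpha'_i,(c_{i,p}))_i$ be a directed family of fewer than $\kappa$ matches, and let $\varepsilon$ be an algebraic quotient of $\Pi$ or of $\Phi$. Then the family can be enlarged to a directed family, at most twice as large, such that $\varepsilon$ factors through one of its members.

\smallskip
Suppose first that $\varepsilon$ is a quotient of $\Pi$. The closed subgroups $\varepsilon(\ker\alpha_i)$ decrease with $i$, so they are constant for $i\ge i_0$, say. Drop the index $i_0$ from the notation. Let $\beta=(\varepsilon,\alpha)$, let $G$ be its image, and let $N$ be the kernel of $G\to H$. By the choice of $i_0$, the map
\begin{equation}\label{eq:fiber}
(\beta,\alpha_i)\colon\Pi\to G\times_HH_i
\end{equation}
is surjective for all $i\ge i_0$.

We define a lift $\beta'\colon\Phi\to G$ of $\alpha'$. Choose preimages $\tilde c_p\in G(k)$ of the $c_p$, and put $\beta'_p=\tilde c_p\beta_p\tilde c_p^{-1}$. There are infinitely many $b\in B$ on which every $\alpha'_i$ is trivial. Send finitely many of them to generators of a dense subgroup of $N$. Send each remaining $b$ to a preimage of $\alpha'(b)$, taking $1$ whenever possible. The image of $(\beta',\alpha'_i)$ contains $N\times1$ and maps onto $H_i$, so it is $G\times_HH_i$. We enlarge the family by the matches
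\begin{equation}\label{eq:new}
\bigl(G\times_HH_i,\ (\beta,\alpha_i),\ (\beta',\alpha'_i),\ (\tilde c_p,c_{i,p})_p\bigr),\qquad i\ge i_0 .
\end{equation}

Suppose next that $\varepsilon$ is a quotient of $\Phi$. In the same way we obtain $i_0$, an epimorphism $G\to H$ with kernel $N$, and $\beta'=(\varepsilon,\alpha')$, such that $(\beta',\alpha'_i)$ maps onto $G\times_HH_i$ for all $i\ge i_0$. This time we must construct $\beta$. Choose preimages $\tilde c_p$ of the $c_p$, and put $\lambda_p=\tilde c_p^{-1}\beta'_p\tilde c_p$ for $p\in\Sigma$. These are lifts of the $\alpha_p$, and almost all of them are trivial.

The group $N$ is generated by finitely many subgroups $N_1,\dots,N_n$, each isomorphic to $\Ga$, to $\Gm$, or to a finite cyclic group. This is clear for $N^\circ$, and some finite subgroup meets every component of $N$ (\cite[Lemme~5.11]{BS}). Each $N_j$ is a differential Galois group over every $F_q$, as the functions $\log t$, $e^{1/t}$ and $t^{1/m}$ show. By (b), there are distinct points $q_1,\dots,q_n\notin\Sigma$ at which every $\alpha_i$ is non-singular. Choose epimorphisms $\lambda_{q_j}\colon\Pi_{q_j}\to N_j$.

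Corollary~\ref{cor:grunwald}, applied to $\Sigma\cup\{q_1,\dots,q_n\}$, gives a surjective lift $\beta$ of $\alpha$ that satisfies all these local conditions. After multiplying the $\tilde c_p$ by elements of $N(k)$, we have $\beta'_p=\tilde c_p\beta_p\tilde c_p^{-1}$ for $p\in\Sigma$.

Let $J$ be the image of the map \eqref{eq:fiber}. Since $J$ maps onto $G$, the group $J\cap(N\times1)$ is a normal subgroup of $G$. It contains a conjugate of each $N_j$, because $\alpha_i$ is non-singular at $q_j$. So it equals $N$. As $J$ also maps onto $H_i$, the map \eqref{eq:fiber} is surjective. We may therefore again add the matches \eqref{eq:new}. This proves the claim.

\smallskip
Index the algebraic quotients of $\Pi$ and $\Phi$ by the ordinals below $\kappa$. Start with the trivial match, and apply the claim to each quotient in turn, taking unions at limit ordinals. At stage $\eta<\kappa$ the family is finite or has cardinality at most $|\eta|$, so the claim applies.

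The final family is cofinal among the algebraic quotients of both groups. It therefore identifies both $\Pi$ and $\Phi$ with $\varprojlim H_i$. Under the resulting isomorphism, the map $\Pi_p\to\Phi$ becomes the conjugate of $\iota_p$ by $(c_{i,p})_i\in\Pi(k)$.
\end{proof}

For $\Sigma=\varnothing$ this is the theorem of Feng and Wibmer that $\Pi$ is free.

%------------------------------------------------------------------
\appendix
\section{Differential modules over Laurent series fields}
%------------------------------------------------------------------

The lemmas below are variants of classical results on finite determinacy (\cite{BV}) and on block diagonalization (\cite{Was}). We give proofs because we need uniformity in the perturbation.

Let $K=k((t))$, with valuation $v$ and derivation $\de=h\,d/dt$ for some $h\in K^\times$. Put $\omega=dt/h$. The valuation of a vector or a matrix is the least valuation of an entry. Let $\nabla=\de+B$ act on $K^n$, and on matrices by $\nabla(y)=\de y+[B,y]$. We call $\nabla$ \emph{integral} if $v(h)=0$ and $v(B)\ge0$. A differential module over $F$ with a fixed basis is integral at almost all points of $C$.

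\begin{lem}\label{lem:open}
Let $A\subseteq\GL_{n,K}$ be a closed subgroup whose Lie algebra $\fa$ is stable under $\nabla$. There is an integer $m$ such that for every $a\in\fa$ with $v(a)\ge m$ there is a $u\in A(K)$ with
\[
v(u-1)>0\qquad\text{and}\qquad u(\nabla+a)u^{-1}=\nabla .
\]
If $\nabla$ is integral, one can take $m=0$.
\end{lem}

\begin{proof}
We first find integers $m>c$ such that every $a\in\fa$ with $v(a)\ge m$ equals $\nabla(y)$ for some $y\in\fa$ with $v(y)\ge v(a)-c$.

If $\nabla$ is integral, the lattice $\{a\in\fa\mid v(a)\ge0\}$ is stable under $\nabla$ and so has a horizontal basis. Termwise integration then gives the assertion with $m=0$ and $c=-1$.

In general, the cyclic vector lemma gives coordinates on $\fa$ in which $\nabla(y)=a$ is a companion system. This system is equivalent to a scalar equation $Q(y_1)=\sum_i Q_i(a_i)$ with fixed differential operators $Q\ne0$ and $Q_i$. The other coordinates of $y$ are obtained by applying fixed operators to $y_1$ and the $a_i$. All these operators, as well as the change of coordinates, lower valuations by a bounded amount. Moreover,
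\[
Q(t^j)=\chi(j)t^{j+\delta}+\text{higher terms}
\]
for an integer $\delta$ and a non-zero polynomial $\chi$. So $Q$ maps $t^jk[[t]]$ onto $t^{j+\delta}k[[t]]$ for all large $j$. This gives $m$ and $c$.

Now let $v(a)\ge m$, and choose $y$ as above. Then $v(y)>0$, so $e^y$ converges to an element of $A(K)$. Since $[y,\nabla]=-a$, we have $e^y(\nabla+a)e^{-y}=\nabla+a'$, where
\[
a'=\sum_{j\ge1}\Bigl(\frac1{j!}-\frac1{(j+1)!}\Bigr)(\ad y)^j(a)\in\fa,\qquad v(a')\ge v(a)+1.
\]
Repeat this with $a'$ in place of $a$, and so on. The successive elements $y$ tend to zero, and the product of their exponentials converges to the required $u$.
\end{proof}

An \emph{exponent} of $\nabla$ is an element of $k$ of the form $\Res(\mu\omega)-v(w)$, where $0\ne w\in K^n$, $\mu\in K$ and $\nabla w=\mu w$. Multiplying $w$ by $u\in K^\times$ adds $du/u$ to $\mu\omega$, so the exponent depends only on the line $Kw$. Conjugating $\nabla$ by an element of $\GL_n(k[[t]])$ does not change the set of exponents.

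\begin{lem}\label{lem:exp}
The operator $\nabla$ has only finitely many exponents. If it is integral, it has no exponent other than $0$.
\end{lem}

\begin{proof}
By the Jordan--H\"older theorem, the submodules of rank one fall into finitely many isomorphism classes. So after scaling $w$ we may assume that $\mu$ lies in a fixed finite set. For each $\mu$, the solutions of $\nabla w=\mu w$ form a finite-dimensional $k$-space, on which $v$ takes finitely many values.

If $\nabla$ is integral, scale $w$ so that $v(w)=0$. Then $v(\mu)\ge0$, and the exponent is $0$.
\end{proof}

\begin{lem}\label{lem:split}
Let $\theta\in K^{n\times n}$ be semisimple. There are a finite set $Z\subset k$ and a $k$-subspace $W\subseteq K$ of finite codimension with the following property: for all $f\in W$ with $v(f)$ sufficiently negative, the exponents of $\nabla+f\theta$ lie in $Z$.
\end{lem}

\begin{proof}
Passing to a finite extension of $K$ multiplies the exponent of a line by the ramification index. A fixed change of basis alters it by an integer that is bounded independently of the line and of $f$. So we may assume that $\theta$ is block diagonal, with distinct scalar blocks $\theta_1,\dots,\theta_l\in K$. For a matrix $y$, write $y=y_0+y_1$ for its decomposition into a block diagonal and a block off-diagonal part. The map $\ad\theta$ is invertible on the off-diagonal matrices.

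Consider the following equation for an off-diagonal matrix $z$:
\[
z=-f^{-1}(\ad\theta)^{-1}\bigl(B_1+\de z+[B_0,z]+(B_1z)_1-z(B_1z)_0\bigr).
\]
If $v(f)$ is sufficiently negative, the right side is a contraction of the set $\{v(z)>0\}$. So there is a solution $z$, and $v(z)\to\infty$ as $v(f)\to-\infty$. The equation says that
\[
(1+z)^{-1}(\nabla+f\theta)(1+z)=\de+B_0+(B_1z)_0+f\theta .
\]

For $v(f)$ sufficiently negative, Lemma~\ref{lem:open} applies to each block. It removes the term $(B_1z)_0$ by conjugation with a block diagonal element of $\GL_n(k[[t]])$, which commutes with $\theta$. Thus $\nabla+f\theta$ has the same exponents as $\bigoplus_j(\nabla_j+f\theta_j)$, where the $\nabla_j$ are the blocks of $\de+B_0$.

Let $w=(w_j)$ span a stable line of this direct sum, with multiplier $\mu$. Choose $j$ with $v(w_j)=v(w)$. Then $\nabla_jw_j=(\mu-f\theta_j)w_j$. So the exponent of $w$ is the sum of $\Res(f\theta_j\omega)$ and an exponent of $\nabla_j$. We take
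\[
W=\{f\in K\mid \Res(f\theta_j\omega)=0\text{ for all }j\},
\]
and we let $Z$ be the set of all exponents of the $\nabla_j$. This set is finite by Lemma~\ref{lem:exp}.
\end{proof}

\begin{thebibliography}{BHHW21}

\bibitem[BV83]{BV} D.~G. Babbitt and V.~S. Varadarajan, \emph{Formal reduction theory of meromorphic differential equations: a group theoretic view}, Pacific J. Math. 109 (1983), 1--80.

\bibitem[BHHP21]{BHHP} A.~Bachmayr, D.~Harbater, J.~Hartmann, and F.~Pop, \emph{Large fields in differential Galois theory}, J. Inst. Math. Jussieu 20 (2021); arXiv:1710.03183.

\bibitem[BHHW18]{BHHW} A.~Bachmayr, D.~Harbater, J.~Hartmann, and M.~Wibmer, \emph{Differential embedding problems over complex function fields}, Doc. Math. 23 (2018); arXiv:1610.09336.

\bibitem[BHHW21]{BHHW2} A.~Bachmayr, D.~Harbater, J.~Hartmann, and M.~Wibmer, \emph{The differential Galois group of the rational function field}, Adv. Math. 381 (2021); arXiv:2004.05906.

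\bibitem[BW26]{BW} J.~Bell and M.~Wibmer, \emph{A Gasch\"utz Lemma for linear algebraic groups with applications to the Riemann-Hilbert correspondence}, arXiv:2610.38919.

\bibitem[Bir13]{Bir} G.~D. Birkhoff, \emph{The generalized Riemann problem for linear differential equations and the allied problems for linear difference and $q$-difference equations}, Proc. Amer. Acad. Arts Sci. 49 (1913), 521--568.

\bibitem[BS64]{BS} A.~Borel and J.-P. Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. 39 (1964), 111--164.

\bibitem[Del70]{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[FW]{FW} R.~Feng and M.~Wibmer, \emph{Differential Galois groups, specializations and Matzat's conjecture}, Mem. Amer. Math. Soc.; arXiv:2209.01581.

\bibitem[Gas55]{Gas} W.~Gasch\"utz, \emph{Zu einem von B.~H. und H.~Neumann gestellten Problem}, Math. Nachr. 14 (1955), 249--252.

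\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Har00]{Har} D.~Harbater, \emph{Embedding problems with local conditions}, Israel J. Math. 118 (2000), 317--355.

\bibitem[Kat70]{Katz70} N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[Kat90]{Katz90} N.~M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem[Kov69]{Kov} J.~Kovacic, \emph{The inverse problem in the Galois theory of differential fields}, Ann. of Math. 89 (1969), 583--608.

\bibitem[Mal74]{Mal} B.~Malgrange, \emph{Sur les points singuliers des \'equations diff\'erentielles}, Enseign. Math. 20 (1974), 147--176.

\bibitem[MS96]{MS} C.~Mitschi and M.~F. Singer, \emph{Connected linear groups as differential Galois groups}, J. Algebra 184 (1996), 333--361.

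\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[Pop95]{Pop} F.~Pop, \emph{\'Etale Galois covers of affine smooth curves}, Invent. Math. 120 (1995), 555--578.

\bibitem[vdPS03]{vdPS} M.~van der Put and M.~F. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem[Ram96]{Ram} J.-P. Ramis, \emph{About the inverse problem in differential Galois theory: the differential Abhyankar conjecture}, in: The Stokes phenomenon and Hilbert's 16th problem, World Scientific, 1996.

\bibitem[Ser97]{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Was65]{Was} W.~Wasow, \emph{Asymptotic expansions for ordinary differential equations}, Interscience, 1965.

\bibitem[Wib20]{Wib} M.~Wibmer, \emph{Free proalgebraic groups}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020); arXiv:1904.07455.

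\end{thebibliography}

\end{document}
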